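\documentclass[aps,prd,nofootinbib,fleqn,tightenlines,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Two-dimensional charge distributions of a hadron of arbitrary spin:
Exact interpolation between the rest frame and the infinite momentum frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the transverse charge distribution of a hadron of any spin $j$ depends on its longitudinal momentum $P_z$, for any polarization and without a model for the form factors. The elastic-frame matrix element and all boost-induced electric multipole moments are obtained in closed form. The moment of order $l\ge1$ changes sign at most $\lfloor l/2\rfloor+1$ times between $P_z=0$ and $P_z=\infty$, and this bound is sharp. We then find how many frames are needed to fix the whole interpolation. The unpolarized distributions at any $2j+1$ distinct momenta determine all $2j+1$ electromagnetic form factors, whereas $2j$ momenta do not suffice. Two momenta fix the distribution with $s_z=\pm j$ in every frame, and a single distribution with $s_x=j$ at any $P_z>0$ fixes all form factors. Explicit inversion formulas are given in each case.
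\end{abstract}
\maketitle

\section{Introduction}

Electromagnetic (EM) form factors are the main source of information on how charge is distributed in a hadron. Their Fourier transforms in the Breit frame (BF)~\cite{Sachs} are affected by recoil and cannot be read as probability densities. A density interpretation is available in the infinite momentum frame (IMF), or on the light front, where the distribution is two-dimensional (2D)~\cite{Burkardt,Miller,Carlson}. The two pictures can differ greatly. Lorc\'e connected them by means of the elastic frame (EF), in which a 2D quasi-distribution is defined at every longitudinal momentum $P_z$~\cite{Lorce2020}.

This interpolation has been worked out one spin at a time. Spins $0$ and $1/2$ were treated in Refs.~\cite{Lorce2020,KimKim,Chen1,Chen2}, and spin $1$ in Refs.~\cite{LorceWang,Kim1}. Hong, Kim, and Kim reached spin $3/2$~\cite{Hong}. They expressed the charge distribution of the $\Delta$ baryon through six frame-dependent functions and evaluated them with form factors from the chiral quark-soliton model. They found that the distribution with $s_z=1/2$ changes more under a boost than that with $s_z=3/2$, and that the induced dipole of the $\Delta^+$ peaks near $P_z=1.4$~GeV and reverses near $10$~GeV. Recently, the energy-momentum tensor of a spin-$3/2$ baryon was analyzed in the EF~\cite{Lee}, and the map from the BF to the IMF was inverted for the mechanical distributions of a spin-$1$ hadron~\cite{Tezgin}.

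For arbitrary spin, the parametrization of the current and its transformation law are known~\cite{Durand,Lorce1,Cotogno}, and so are the two end points of the interpolation. Lorc\'e gave the BF multipole expansion~\cite{Lorce1} and the light-front densities, together with the ``natural'' static moments for which their higher multipole moments vanish~\cite{Lorce2}. By counting harmonics, he also observed that one transversely polarized light-front density should carry all the form factors. To our knowledge, the charge distributions at finite nonzero $P_z$ have not been given beyond $j=3/2$, and it has not been determined how much information their $P_z$ dependence contains.

In this work we solve both problems for every $j\ge1/2$. We first derive a closed form for the EF matrix element, Eq.~\eqref{eq:master}, and for all transverse multipole moments, Eq.~\eqref{eq:moments}. Our main result concerns a longitudinally polarized or unpolarized hadron. If $\lambda_0$ is the smallest populated value of $|s_z|$, then exactly
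\begin{align}
N=\min\{\,2(j-\lambda_0)+2,\ 2j+1\,\}
\label{eq:N}
\end{align}
momenta are needed to fix its distribution in all frames, and any $N$ distinct momenta will do. In particular, the frame dependence of the unpolarized distribution determines every electric and magnetic multipole form factor. For transverse polarization, we obtain a sharp bound on the number of sign reversals of each moment, and we turn the counting argument of Ref.~\cite{Lorce2} into an explicit inversion at every $P_z>0$.

Two of our tools are borrowed. Spin-coherent states are standard~\cite{Radcliffe,Arecchi}, and states of maximal spin projection were already used in the BF in Ref.~\cite{Lorce1}. Reading off spin multipoles at complex null momentum transfer is familiar from on-shell amplitudes~\cite{AHH,GOV}.

The paper proceeds as follows. Section~\ref{sec:2} develops the multipole structure for arbitrary spin. Section~\ref{sec:3} treats first longitudinal and then transverse polarization, with the $\Delta$ baryon as an example. Section~\ref{sec:4} contains the conclusions. The Appendix gives the explicit matrix elements and compares them with earlier results.

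\section{Multipole structure of the charge distributions for arbitrary spin}
\label{sec:2}

We consider a hadron of mass $M$ and spin $j\ge 1/2$, treated as stable, and a conserved Hermitian current $J^\mu$. Parity and time reversal are assumed to hold. In the EF, the average momentum and the momentum transfer are $P=(P^0,\bm 0_\perp,P_z)$ and $q=(0,\bm q_\perp,0)$. We write
\begin{align}
t=-\bm q_\perp^2,\quad \tau=-\frac{t}{4M^2},\quad \kappa=\sqrt{1+\tau},\quad
P^0=\sqrt{\kappa^2M^2+P_z^2},\quad \beta=\frac{P_z}{P^0},\quad
\bm n=\hat{\bm q}\times\bm e_z ,
\end{align}
where $\hat{\bm q}=\bm q_\perp/|\bm q_\perp|$. The charge distribution is the following matrix in the space of canonical spin states~\cite{Lorce2020,Hong}:
\begin{align}
\hat\rho(\bm x_\perp;P_z)=\int\frac{d^2q_\perp}{(2\pi)^2}\,
e^{-i\bm q_\perp\cdot\bm x_\perp}\hat A(\bm q_\perp;P_z),\qquad
A_{\sigma'\sigma}=\frac{\langle p',\sigma'|J^0(0)|p,\sigma\rangle}{2P^0}.
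\label{eq:rho}
\end{align}
A hadron with spin density matrix $\varrho$ has the distribution $\Tr(\varrho\hat\rho)$. Knowing this distribution is equivalent to knowing the amplitude $A_\varrho=\Tr(\varrho\hat A)$. We take $0\le P_z\le\infty$, where $P_z=\infty$ means the limit at fixed $\bm q_\perp$.

For a unit vector $\bm a$, let $|\bm a\rangle$ be the coherent state with $\bm a\cdot\hat{\bm S}|\bm a\rangle=j|\bm a\rangle$, and put $u=\bm a\cdot\hat{\bm q}$ and $v=\bm a\cdot\bm n$. The general BF current has the multipole expansion~\cite{Durand,Lorce1}
\begin{align}
\frac{\langle\bm a|J^0_{\rm BF}|\bm a\rangle}{2M}=\sum_{l\ \rm even}(i\sqrt\tau)^l\,G_l(t)\,L_l(u),\qquad
\frac{\langle\bm a|\bm J_{\rm BF}|\bm a\rangle}{2M}=(\bm a\times\hat{\bm q})\sum_{l\ \rm odd}(i\sqrt\tau)^l\,G_l(t)\,\frac{L_l'(u)}{l}.
\label{eq:BF}
\end{align}
Here $0\le l\le 2j$, and $L_l(u)=u^l+\cdots$ is the Legendre polynomial normalized to be monic. The $2j+1$ real functions $G_l$ are the form factors $G_{El}$ ($l$ even) and $G_{Ml}$ ($l$ odd) in the normalization of Ref.~\cite{Lorce1}, which for $j=3/2$ is that of Ref.~\cite{Hong}. The charge is $Z=G_0(0)$. We assume that the $G_l$ are continuous and polynomially bounded for $t\le0$, and analytic at $t=0$.

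It is useful to rearrange Eq.~\eqref{eq:BF} in powers of $u$. We define real functions $e_k(t)$ and $m_k(t)$ by
\begin{align}
\frac1\kappa\sum_{l\ \rm even}(i\sqrt\tau)^lG_lL_l(u)=\sum_{0\le k\le j}e_ku^{2k},\qquad
\frac1\kappa\sum_{l\ \rm odd}(i\sqrt\tau)^lG_l\frac{L'_l(u)}{l}=i\sum_{0\le k<j}m_ku^{2k}.
\label{eq:em}
\end{align}
These ranges of the integer $k$ are understood below. For $t<0$ the relations are triangular with nonzero diagonal entries, so the $2j+1$ quantities $e_k,m_k$ are equivalent to the $G_l$.

The EF is reached from the BF by a boost along the $z$-axis with velocity $\beta$ and Lorentz factor $P^0/(\kappa M)$. Let $\hat{\mathcal E}$ and $\hat{\mathcal M}$ be the BF matrices of $J^0$ and $J^3$, divided by $2\kappa M$. The transformation law of the current reads~\cite{Durand,LorceWang,Lee}
\begin{align}
\hat A=\hat R\,(\hat{\mathcal E}+\beta\hat{\mathcal M})\,\hat R,\quad
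\hat R=e^{-i\theta\,\bm n\cdot\hat{\bm S}},\quad
c\equiv\cos\theta=\frac{P^0+\kappa^2M}{\kappa(P^0+M)},\quad
\sin\theta=\frac{\sqrt\tau\,P_z}{\kappa(P^0+M)}.
\label{eq:boost}
\end{align}
The Wigner angle $\theta$ does not depend on the spin; the angle used in Refs.~\cite{LorceWang,Lee} is $-\theta$. The same matrix $\hat R$ stands on both sides because the initial and final BF momenta are opposite. Equation~\eqref{eq:boost} implies
\begin{align}
\kappa-c=\frac{\tau P^0}{\kappa(P^0+M)},\qquad
\beta\sin\theta=\sqrt\tau\,\frac{1-c^2}{\kappa-c}.
\label{eq:key}
\end{align}
Thus, at fixed $t<0$, the variable $c$ decreases strictly from $1$ to $1/\kappa$ as $P_z$ runs from $0$ to $\infty$.

We now evaluate Eq.~\eqref{eq:boost} for all spins at once. The result is
\begin{align}
&\langle\bm a|\hat A|\bm a\rangle=\sum_k e_k\,u^{2k}D^{2j-2k}+i\beta B\sum_k m_k\,u^{2k}D^{2j-2k-1},\nonumber\\
&D=\cos\theta-iv\sin\theta,\qquad B=v\cos\theta-i\sin\theta ,
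\label{eq:master}
\end{align}
or, in terms of the multipole form factors,
\begin{align}
\langle\bm a|\hat A|\bm a\rangle=\frac{D^{2j}}{\kappa}\bigg[\sum_{l\ \rm even}(i\sqrt\tau)^lG_l\,L_l\Big(\frac uD\Big)
+\frac{\beta B}{D}\sum_{l\ \rm odd}(i\sqrt\tau)^l\frac{G_l}{l}\,L_l'\Big(\frac uD\Big)\bigg].
\label{eq:masterG}
\end{align}

To prove it, we realize spin $j$ as the symmetric product of $2j$ Pauli spinors. A matrix $\hat O$ then defines the polynomial $(\chi'^{\otimes2j})^\dagger\hat O\,\chi^{\otimes2j}$, which is homogeneous of degree $2j$ in each of $\chi'^\dagger$ and $\chi$. Up to binomial factors, its coefficients are the matrix elements of $\hat O$. Such a polynomial is fixed by its values at $\chi'=\chi$ with $\chi^\dagger\chi=1$, which are the expectation values $\langle\bm a|\hat O|\bm a\rangle$ with $\bm a=\chi^\dagger\bm\sigma\chi$. Let
\begin{align}
X_0=\chi'^\dagger\chi,\quad X_q=\chi'^\dagger\bm\sigma\cdot\hat{\bm q}\,\chi,\quad
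X_n=\chi'^\dagger\bm\sigma\cdot\bm n\,\chi,\quad X_z=\chi'^\dagger\sigma_z\chi .
\end{align}
Since $(\bm a\times\hat{\bm q})_z=v$, the polynomial of $\hat{\mathcal E}+\beta\hat{\mathcal M}$ must be
\begin{align}
\sum_k e_kX_q^{2k}X_0^{2j-2k}+i\beta X_n\sum_k m_kX_q^{2k}X_0^{2j-2k-1},
\label{eq:poly}
\end{align}
because this expression has the right degrees and the right diagonal values. Multiplying by $\hat R$ on both sides replaces $\chi$ by $r\chi$ and $\chi'^\dagger$ by $\chi'^\dagger r$, with $r=e^{-i\theta\bm\sigma\cdot\bm n/2}$. The matrices $\bm\sigma\cdot\hat{\bm q}$ and $\sigma_z$ anticommute with $\bm\sigma\cdot\bm n$, so $X_q$ and $X_z$ are unchanged, while
\begin{align}
X_0\to X_0\cos\theta-iX_n\sin\theta,\qquad X_n\to X_n\cos\theta-iX_0\sin\theta .
\label{eq:sub}
\end{align}
Setting $\chi'=\chi$ gives Eq.~\eqref{eq:master}. As just explained, this fixes the full matrix $\hat A$, and hence the distribution for every polarization.

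The same substitution gives the spatial current. For $J^3/(2P^0)$, the factor $\beta$ in Eq.~\eqref{eq:master} moves from the second sum to the first. The transverse part is
\begin{align}
\frac{\langle\bm a|\bm J_\perp|\bm a\rangle}{2P^0}=-i\,\bm n\,a_z\,\frac{\kappa M}{P^0}\sum_km_k\,u^{2k}D^{2j-2k-1}.
\end{align}

Next we consider the transverse electric multipole moments. With $\bm x_\perp=(x,y)$, they are
\begin{align}
\hat Q_l(P_z)=\int d^2x_\perp\,(y-ix)^l\,\hat\rho(\bm x_\perp;P_z).
\end{align}
As usual, such moments are understood as the corresponding derivatives of $\hat A$ at $\bm q_\perp=0$. We introduce
\begin{align}
w=\frac{P_z}{M+\sqrt{M^2+P_z^2}},\qquad \beta_0=\beta|_{t=0}=\frac{2w}{1+w^2},\qquad
g_k=(-1)^{\lfloor k/2\rfloor}\binom{2j}{k}^{-1}G_k(0),
\end{align}
and set $b_k=1$ for even $k$ and $b_k=\beta_0$ for odd $k$. The variable $w$ increases from $0$ in the BF to $1$ in the IMF. The moments vanish for $l>2j$, and for $l\le2j$ they are
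\begin{align}
\hat Q_l(P_z)=\mu_l(w)\left(\frac{\hat S_+}{M}\right)^{l},\qquad
\mu_l(w)=\sum_{k=0}^l\binom lk(-w)^{l-k}\,b_k\,g_k ,
\label{eq:moments}
\end{align}
where $\hat S_+=\hat S_x+i\hat S_y$. The dependence on the polarization therefore factorizes from that on $P_z$, and $\mu_l$ is the same function of the $g_k$ for every spin.

To derive Eq.~\eqref{eq:moments}, note that $\sqrt\tau u$ and $\sqrt\tau v$ are linear in $\bm q_\perp$, while $\kappa$, $\beta$, $\cos\theta$, and $\sin\theta/\sqrt\tau$ are analytic in $\tau$ for $\tau>-1$. The coefficient of each $G_l$ in Eq.~\eqref{eq:masterG} is thus a polynomial in $\bm q_\perp$ with coefficients analytic in $\tau$. We may therefore evaluate $\hat A$ on the complex line $\bm q_\perp=-\xi(1,i)$. There $i\bm q_\perp\cdot\bm x_\perp=\xi(y-ix)$, so that $\hat A=\sum_l\xi^l\hat Q_l/l!$. With $h=\xi(a_x+ia_y)/(2M)$, we have on this line
\begin{align}
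\tau=0,\qquad i\sqrt\tau\,u=-ih,\qquad i\sqrt\tau\,v=i\sqrt\tau\,B=h,\qquad D=1-wh .
\end{align}
Only the leading term of each $L_l$ survives, because the others carry extra powers of $\tau$. Hence
\begin{align}
\langle\bm a|\hat A|\bm a\rangle=\sum_{k=0}^{2j}\binom{2j}{k}b_kg_k\,h^k(1-wh)^{2j-k}=\sum_{l=0}^{2j}\binom{2j}{l}\mu_l\,h^l ,
\end{align}
where we used $\binom{2j}{k}\binom{2j-k}{l-k}=\binom{2j}{l}\binom lk$. On the other hand, $\langle\bm a|e^{\xi\hat S_+/M}|\bm a\rangle=(1+h)^{2j}$. Comparing powers of $\xi$ shows that the two sides of Eq.~\eqref{eq:moments} have the same expectation value in every coherent state, so they are equal.

\section{Results and discussions}
\label{sec:3}

We begin with longitudinal polarization, $\varrho=\sum_\lambda p_\lambda|s_z=\lambda\rangle\langle s_z=\lambda|$ with $p_\lambda\ge0$. This includes the unpolarized hadron. Let
\begin{align}
\lambda_0=\min\{|\lambda|:p_\lambda>0\},\qquad d=j-\lambda_0,\qquad \nu=\max\{2\lambda_0-1,0\},
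\end{align}
so that the number in Eq.~\eqref{eq:N} is $N=2j+1-\nu$. We will prove the following statement.

\emph{At each $t<0$, the amplitude $A_\varrho$ depends only on the $N$ quantities $e_k,m_k$ with $k\le d$. For any $N$ distinct momenta in $[0,\infty]$, the linear map from these quantities to the $N$ values of $A_\varrho$ is a bijection.}

Let $\hat T_k$ be the matrix with $\langle\bm a|\hat T_k|\bm a\rangle=u^{2k}D^{2j-2k}$, and put $f_k=\Tr(\varrho\hat T_k)$. We first show that $f_k$ is a polynomial in $c$ and find its degree. Let $\vartheta$ be the polar angle of $\bm a$, and write $\alpha_+=\cos^2(\vartheta/2)$ and $\alpha_-=\sin^2(\vartheta/2)$. For any matrix $\hat O$, the average over the azimuth of $\bm a$ is
\begin{align}
\overline{\langle\bm a|\hat O|\bm a\rangle}=\sum_\lambda\binom{2j}{j+\lambda}\alpha_+^{j+\lambda}\alpha_-^{j-\lambda}\,O_{\lambda\lambda}.
\end{align}
In the expansion of $u^{2k}D^{2j-2k}$, the odd powers of $v$ average to zero. Since $\sin^2\vartheta=4\alpha_+\alpha_-$ and $\alpha_++\alpha_-=1$, the even powers give
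\begin{align}
\overline{u^{2k}v^{2r-2k}}=\frac{(2k)!\,(2r-2k)!}{k!\,(r-k)!\,r!}\,(\alpha_+\alpha_-)^r(\alpha_++\alpha_-)^{2j-2r}.
\end{align}
Comparing coefficients, we obtain
\begin{align}
f_k(c)=\sum_{k\le r\le j}W_r\,\frac{(2j-2k)!\,(2k)!}{(2j-2r)!\,k!\,(r-k)!\,r!}\;c^{2j-2r}(c^2-1)^{r-k},\qquad
W_r=\sum_\lambda p_\lambda\frac{\binom{2j-2r}{j+\lambda-r}}{\binom{2j}{j+\lambda}}.
\label{eq:fk}
\end{align}
The binomial in the numerator of $W_r$ is nonzero exactly when $r\le j-|\lambda|$. Thus $W_r>0$ for $r\le d$ and $W_r=0$ for $r>d$, and so $f_k=0$ for $k>d$. For $k\le d$, every nonzero term contributes positively to the coefficient of $c^{2j-2k}$. Hence $f_k$ has degree exactly $2j-2k$. It also has parity $(-1)^{2j}$ and is divisible by $c^{2\lambda_0}$.

Since $\partial_\theta D=-iB$, the magnetic terms in Eq.~\eqref{eq:master} are $-\beta m_k\partial_\theta\hat T_k/(2j-2k)$. Using $-\partial_\theta=\sin\theta\,\partial_c$ and Eq.~\eqref{eq:key}, we find
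\begin{align}
F(c)\equiv(\kappa-c)A_\varrho=(\kappa-c)\,U(c)+(1-c^2)\,V(c),\quad
U=\sum_{k\le d}e_kf_k,\quad V=\sqrt\tau\sum_{k\le d,\ k<j}\frac{m_kf_k'}{2j-2k}.
\label{eq:F}
\end{align}
The two sums contain $N$ coefficients in total. These are fixed by $U$ and $V$, because the polynomials within each sum have distinct degrees. In turn, $U$ and $V$ have opposite parities, so both are fixed by $F$:
\begin{align}
U(c)=\frac{F(c)+(-1)^{2j}F(-c)}{2\kappa},\qquad V(c)=\frac{F(c)-(\kappa-c)U(c)}{1-c^2}.
\label{eq:UV}
\end{align}

It remains to recover $F$ from $N$ values. The polynomial $F$ has degree at most $2j+1$ and is divisible by $c^\nu$, so it has $N+1$ coefficients. The missing condition comes from evaluating Eq.~\eqref{eq:F} at $c=\pm1$, where $V$ drops out:
\begin{align}
\Lambda[F]\equiv(\kappa+1)F(1)-(-1)^{2j}(\kappa-1)F(-1)=0 .
\label{eq:Lambda}
\end{align}
The chosen momenta correspond to distinct points $c_1,\dots,c_N\in[1/\kappa,1]$. Let $A_i$ be the amplitudes at these points, and define
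\begin{align}
F_0(c)=\sum_{i=1}^N(\kappa-c_i)A_i\Big(\frac c{c_i}\Big)^{\nu}\prod_{k\ne i}\frac{c-c_k}{c_i-c_k},\qquad
\Pi(c)=c^\nu\prod_{i=1}^N(c-c_i).
\end{align}
The difference $F-F_0$ is divisible by $\Pi$, which has degree $2j+1$. It is therefore a constant multiple of $\Pi$. Moreover,
\begin{align}
\Lambda[\Pi]=(\kappa+1)\prod_i(1-c_i)+(\kappa-1)\prod_i(1+c_i)>0,
\end{align}
since $\kappa>1$ and $0<c_i\le1$. Equation~\eqref{eq:Lambda} then fixes the constant:
\begin{align}
F(c)=F_0(c)-\frac{\Lambda[F_0]}{\Lambda[\Pi]}\,\Pi(c).
\label{eq:interp}
\end{align}
The map from the $N$ coefficients to the $N$ values is thus injective, and hence bijective. This completes the proof.

Equation~\eqref{eq:interp} gives the amplitude $F(c)/(\kappa-c)$ at every $P_z$ from its values at $N$ momenta. The number $N$ cannot be lowered. Because the map is onto, the form factors at a given $t$ can be changed so that one of the $N$ values changes while the others stay fixed. Fewer momenta could suffice only with additional input on the form factors.

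For an unpolarized hadron, and whenever $\lambda_0\le1/2$, we have $N=2j+1$ and all the $e_k$ and $m_k$ occur. Equations~\eqref{eq:interp}, \eqref{eq:UV}, \eqref{eq:F}, and \eqref{eq:em} then return every form factor for $t<0$, and the values at $t=0$ follow by continuity. At rest, the unpolarized distribution contains only $G_{E0}$, so all the other multipoles are made visible by the boost. This is a statement about the distributions~\eqref{eq:rho}, whose spin trace refers to the canonical basis of each frame. It does not say that unpolarized cross sections separate the multipoles. The inversion also becomes ill-conditioned at small $|t|$, where the points $c_i$ approach each other.

The opposite case is $\lambda_0=j$, the only one with $N=2$. Here $A_\varrho=c^{2j-1}(c\,e_0+\beta\sin\theta\,m_0)$. Eliminating $e_0$ and $m_0$ in favor of the BF and IMF amplitudes gives
\begin{align}
A_{jj}(t;P_z)=\frac{c^{2j-1}}{\kappa-c}\Big[(\kappa c-1)\,A_{jj}(t;0)+\kappa^{2j}(1-c^2)\,A_{jj}(t;\infty)\Big].
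\label{eq:two}
\end{align}
The two end points therefore fix a longitudinal distribution in all frames if and only if no state other than $s_z=\pm j$ is populated. For the $\Delta$ baryon, two momenta suffice for $s_z=3/2$, while four are needed for $s_z=1/2$.

The polarization also controls how much the size of the distribution changes. Write $\hat S_n=\bm n\cdot\hat{\bm S}$. To first order in $\bm q_\perp$ we have $\theta=w\sqrt\tau$, $\hat{\mathcal E}=Z$, and $\hat{\mathcal M}=2i\sqrt\tau g_1\hat S_n$. The $P_z$-dependent second-order term in Eq.~\eqref{eq:boost} is then $-2\tau(w^2Z-2w\beta_0g_1)\hat S_n^2$. Applying $-\nabla_q^2$ gives
\begin{align}
\int d^2x_\perp\,\bm x_\perp^2\,\big[\hat\rho(\bm x_\perp;P_z)-\hat\rho(\bm x_\perp;0)\big]
=\big(w^2Z-2w\beta_0g_1\big)\,\frac{j(j+1)-\hat S_z^2}{M^2}.
\label{eq:radius}
\end{align}
For $j=3/2$, the shift for $s_z=1/2$ is exactly $7/3$ times that for $s_z=3/2$, at every $P_z$. This is a model-independent counterpart of the stronger frame dependence seen for $s_z=1/2$ in Ref.~\cite{Hong}.

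We now turn to transverse polarization, for which the moments~\eqref{eq:moments} with $l\ge1$ can be nonzero. The first three functions are
\begin{align}
\mu_1=\beta_0g_1-wZ,\quad
\mu_2=g_2-2w\beta_0g_1+w^2Z,\quad
\mu_3=\beta_0g_3-3wg_2+3w^2\beta_0g_1-w^3Z .
\label{eq:mu123}
\end{align}
For the $\Delta$ baryon, $g_1=G_{M1}(0)/3$, $g_2=-G_{E2}(0)/3$, and $g_3=-G_{M3}(0)$. The expectation values of $(\hat S_+,\hat S_+^2,\hat S_+^3)$ are $(\frac32,\frac32,\frac34)$ for $s_x=3/2$ and $(\frac12,-\frac32,-\frac94)$ for $s_x=1/2$. In every frame, the dipole, quadrupole, and octupole moments for $s_x=1/2$ are thus $1/3$, $-1$, and $-3$ times those for $s_x=3/2$.

The number of sign reversals obeys a bound that is independent of the spin.

\emph{For $1\le l\le2j$, the function $\mu_l$ either vanishes identically or has at most $\lfloor l/2\rfloor+1$ zeros in $0<P_z<\infty$, and at most $\lfloor l/2\rfloor$ if $Z=0$. For any $Z\neq0$, there are static moments for which $\mu_l$ changes sign at $\lfloor l/2\rfloor+1$ arbitrarily prescribed momenta.}

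Indeed, Eq.~\eqref{eq:moments} gives
\begin{align}
(-1)^l(1+w^2)\,\mu_l=\sum_{k\ \rm even}\binom lk g_k\,w^{l-k}(1+w^2)-2\sum_{k\ \rm odd}\binom lk g_k\,w^{l-k+1}.
\end{align}
This polynomial has parity $(-1)^l$ and degree at most $l+2$, and the coefficient of $w^{l+2}$ is $Z$. After removing a factor $w$ for odd $l$, it is a polynomial in $w^2$ of degree at most $\lfloor l/2\rfloor+1$, or one less if $Z=0$. This proves the bounds. Conversely, the odd $k$ supply the monomials $w^l,w^{l-2},\dots$ down to $w$ or $w^2$. The term $k=0$ then supplies $w^{l+2}$, and for even $l$ the term $k=l$ supplies the constant. Every polynomial of this parity and degree with leading coefficient $Z$ is therefore attained, including the one with the prescribed simple zeros. Sharpness here refers to the static moments allowed by the symmetries; we do not claim that a known hadron saturates the bound for every $l$.

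For the natural moments of Ref.~\cite{Lorce2}, all $g_k$ equal $Z$, and the binomial sum gives
\begin{align}
\mu_l=\frac{Z\,(1-w^2)^2}{2(1+w^2)}\Big[(1-w)^{l-2}+(-1)^l(1+w)^{l-2}\Big].
\end{align}
For $l\ge1$ these vanish in the IMF, as found there. For $Z\ne0$, none of them vanishes at any finite $P_z>0$.

The case $l=1$, known for spin $1/2$ and spin $1$~\cite{Chen1,LorceWang}, explains the two momenta found in Ref.~\cite{Hong}. For $Z\ne0$ and $g=G_{M1}(0)/(jZ)$, we have $\mu_1=Zw[g/(1+w^2)-1]$. The dipole moment reverses if and only if $1<g<2$, and it does so at $w_0^2=g-1$. Its extremum lies at the point $w_*$ with $g(1-w_*^2)=(1+w_*^2)^2$. Eliminating $g$ gives a relation that contains neither the spin nor the form factors:
\begin{align}
w_0^2=\frac{w_*^2\,(3+w_*^2)}{1-w_*^2}.
\end{align}
With $M=1.232$~GeV and $P_z=2Mw/(1-w^2)$, a reversal at $10$~GeV has $w_0^2=0.782$. It follows that $w_*^2=0.197$, so the extremum lies at $1.36$~GeV. This agrees with the value of about $1.4$~GeV reported in Ref.~\cite{Hong}. The dipole moment of the $\Delta^0$ cannot reverse, and its quadrupole and octupole moments can each reverse at most once.

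Finally, we show that one transversely polarized distribution is enough.

\emph{Fix $0<P_z\le\infty$. The distribution with $s_x=j$ determines all form factors, through Eq.~\eqref{eq:inv} below. More generally, they are determined by the distribution in any spin state with $\Tr(\varrho\hat S_+^l)\ne0$ for $l=1,\dots,2j$.}

For $\bm a=\bm e_x$ we have $u^2=1-v^2$ and $v=\sin\phi_q$, where $\phi_q$ is the azimuth of $\bm q_\perp$. At fixed $t<0$, Eq.~\eqref{eq:master} is then a polynomial $A_T(v)$ of degree at most $2j$, which is fixed by the angular dependence of the amplitude. We evaluate it at
\begin{align}
v=\frac{z\cos\theta+i\sin\theta}{\cos\theta+iz\sin\theta},\quad\text{where}\quad
D=\frac1{\cos\theta+iz\sin\theta},\quad B=zD,\quad 1-v^2=(1-z^2)D^2 .
\end{align}
This yields
\begin{align}
\sum_k e_k(1-z^2)^k+i\beta z\sum_k m_k(1-z^2)^k
=(\cos\theta+iz\sin\theta)^{2j}\,A_T\!\left(\frac{z\cos\theta+i\sin\theta}{\cos\theta+iz\sin\theta}\right).
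\label{eq:inv}
\end{align}
The part even in $z$ gives all the $e_k$. Since $\beta>0$, the odd part gives all the $m_k$. There is no exceptional value of $t<0$. Furthermore, $A_T$ is a real polynomial in $iv$, and such polynomials of degree at most $2j$ form a space of dimension $2j+1$. Every one of them therefore occurs, so the angular harmonics of this distribution satisfy no constraint at fixed $t$. Equations~\eqref{eq:inv} and \eqref{eq:master} express all other amplitudes, in all frames, through them.

For a general state, put $q_\pm=q_x\pm iq_y$. Since $q_+q_-=-t$, the polynomial structure noted below Eq.~\eqref{eq:moments} allows us to write
\begin{align}
A_\varrho=\sum_{l\ge0}q_-^l\,H_l(t)+\sum_{l>0}q_+^l\,H_{-l}(t),\qquad
H_l(t)=\sum_{k=0}^{2j}K_{lk}(t)\,G_k(t).
\end{align}
The $H_l$ are fixed by the distribution, and the known functions $K_{lk}$ are analytic for $t<4M^2$. On the line used to derive Eq.~\eqref{eq:moments} we have $q_+=0$ and $q_-=-2\xi$, so
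\begin{align}
H_l(0)=\frac{\mu_l\,\Tr(\varrho\hat S_+^l)}{l!\,(-2M)^l},\qquad 0\le l\le 2j .
\end{align}
The square matrix $K_{lk}(0)$ with $0\le l,k\le2j$ is thus triangular. Its diagonal entries are nonzero multiples of $b_l\Tr(\varrho\hat S_+^l)$, and these do not vanish. Hence $\det K(t)$ is analytic and not identically zero, so its zeros are isolated. The form factors are determined away from these zeros, and at the zeros by continuity. The expectation values listed below Eq.~\eqref{eq:mu123} show that this applies to the $\Delta$ baryon with $s_x=1/2$ as well. The condition $P_z>0$ is necessary, because the magnetic form factors drop out at rest.

\section{Summary and conclusions}
\label{sec:4}

We have determined the frame dependence of the 2D charge distribution for a hadron of any spin. In the coherent-state representation, the Wigner rotation reduces to the linear substitution~\eqref{eq:sub}. This gives the EF matrix elements of the full current and all transverse electric multipole moments in closed form. Each moment is the product of a spin operator and a function of $P_z$, and the moment of order $l\ge1$ changes sign at most $\lfloor l/2\rfloor+1$ times.

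We have also found how much information the interpolation contains. A longitudinal distribution is fixed in all frames by its values at any $N$ distinct momenta, with $N$ given by Eq.~\eqref{eq:N}, and no smaller number suffices without further input. All $2j+1$ form factors can be reconstructed either from the unpolarized distributions at $2j+1$ momenta or from the distribution with $s_x=j$ at one nonzero momentum.

For the $\Delta$ baryon, these results fix the ratios of the moments and of the radius shifts between different polarizations. They also relate the momenta at which the induced dipole peaks and reverses. All of the statements follow from symmetry. The radial shapes of the distributions still require form factors from experiment, lattice QCD, or a model.

\appendix
\section{Frame-dependent matrix elements}

Take $\hat{\bm q}=\bm e_x$, $\chi'^\dagger=(1,z')$, and $\chi=(1,z)^T$, and write $s=\sin\theta$. Equations~\eqref{eq:poly} and \eqref{eq:sub} give the generating function
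\begin{align}
&\sum_{\sigma',\sigma}\sqrt{\binom{2j}{j-\sigma'}\binom{2j}{j-\sigma}}\;z'^{\,j-\sigma'}z^{j-\sigma}A_{\sigma'\sigma}
=\sum_ke_k(z+z')^{2k}\mathcal D^{2j-2k}+\beta\mathcal B\sum_km_k(z+z')^{2k}\mathcal D^{2j-2k-1},\nonumber\\
&\mathcal D=c(1+zz')+s(z-z'),\qquad \mathcal B=s(1+zz')-c(z-z').
\end{align}
For a general direction of $\bm q_\perp$, each element acquires the phase $e^{-i(\sigma'-\sigma)\phi_q}$.

For $j=3/2$, Eq.~\eqref{eq:em} reads
\begin{align}
\kappa e_0=G_{E0}+\frac\tau3G_{E2},\quad \kappa e_1=-\tau G_{E2},\quad
\kappa m_0=\sqrt\tau\Big(G_{M1}+\frac\tau5G_{M3}\Big),\quad \kappa m_1=-\tau^{3/2}G_{M3},
\end{align}
and the matrix elements are
\begin{align}
A_{\frac32,\frac32}&=c^3e_0+\beta sc^2m_0,\nonumber\\
\sqrt3A_{\frac32,\frac12}&=3sc^2e_0+\beta c(2s^2-c^2)m_0,\nonumber\\
\sqrt3A_{\frac32,-\frac12}&=3s^2c\,e_0+\beta s(s^2-2c^2)m_0+c\,e_1+\beta s\,m_1,\nonumber\\
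A_{\frac32,-\frac32}&=s^3e_0-\beta s^2c\,m_0+s\,e_1-\beta c\,m_1,\nonumber\\
3A_{\frac12,\frac12}&=3c(c^2-2s^2)e_0+\beta s(7c^2-2s^2)m_0+2c\,e_1+2\beta s\,m_1,\nonumber\\
3A_{\frac12,-\frac12}&=3s(2c^2-s^2)e_0+\beta c(7s^2-2c^2)m_0+s\,e_1-\beta c\,m_1 .
\end{align}
The others follow from $A_{\sigma\sigma'}=A_{-\sigma',-\sigma}=(-1)^{\sigma'-\sigma}A_{\sigma'\sigma}$.

In the IMF, $\beta=1$, $c=1/\kappa$, and $s=\sqrt\tau/\kappa$. We then obtain, for example,
\begin{align}
\kappa^4A_{\frac32,\frac32}&=G_{E0}+\tau G_{M1}+\frac\tau3G_{E2}+\frac{\tau^2}5G_{M3},\nonumber\\
\sqrt3\,\kappa^4A_{\frac32,-\frac12}&=\tau\Big[3G_{E0}-(2-\tau)G_{M1}-G_{E2}-\frac\tau5(7+4\tau)G_{M3}\Big],\nonumber\\
\kappa^4A_{\frac32,-\frac32}&=\tau^{3/2}\Big[G_{E0}-G_{M1}-\Big(1+\frac{2\tau}3\Big)G_{E2}+\Big(1+\frac{4\tau}5\Big)G_{M3}\Big],
\end{align}
in agreement with the IMF expressions of Ref.~\cite{Hong}. At finite $P_z$ and $t=0$, the functions listed in the Appendix of that paper reduce to
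\begin{align}
G_{E1}(0;P_z)=\mu_1,\qquad G_{E2}(0;P_z)=\tfrac32\mu_2,\qquad G_{E3}(0;P_z)=\tfrac16\mu_3 ,
\end{align}
with the $\mu_l$ of Eq.~\eqref{eq:mu123}. For $j=1$, the same $\mu_1$ and $\mu_2$ reproduce the dipole and quadrupole moments in Eqs.~(32) and (34) of Ref.~\cite{LorceWang}.

\end{document}
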